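\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\brac}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\TCyc}{TCyc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{\bf The Classification of Edge-Transitive Homogeneous Factorisations of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
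\maketitle

\begin{abstract}
Lim classified the edge-transitive homogeneous factorisations of complete graphs, apart from the one-dimensional affine case. We settle that case and give the full list up to isomorphism. It consists of the cyclotomic factorisations, a twisted family larger than Lim's, and fourteen sporadic examples. With four exceptions, such a factorisation is determined by one of its factors. We then remove the hypothesis of homogeneity for all large complete graphs, uniformly in the number of factors: if the factors are isomorphic and admit a common arc-transitive group, then the factorisation is cyclotomic or twisted cyclotomic.
\end{abstract}

\section{Introduction}

We first describe the factorisations to be studied, then review earlier work, and finally state our results.

\subsection{Definitions and examples}

A \emph{factorisation} $\E$ of $K_n=(V,E)$ of \emph{index} $k\ge2$ is a partition of $E$ into the edge sets of $k$ spanning subgraphs, its \emph{factors}. Two factorisations are \emph{isomorphic} if some bijection of vertex sets carries factors to factors.

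\begin{deff}\textbf{(Homogeneous factorisation)}
We call $\E$ an \emph{edge-transitive homogeneous factorisation} if some $G\le\Sym(V)$ permutes the factors transitively, and the kernel $M$ of this action is transitive on $V$ and on the edges of each factor.
\end{deff}

Let $q=p^R$ with $p$ prime, and let $\om$ be a primitive element of $\F_q$. When $V$ is a vector space, $T$ denotes its translation group and $V^*=V\setminus\{0\}$. If $-1\in H\le GL(V)$, then $\E(H)$ denotes the factorisation into the Cayley graphs $\Cay(V,S)$, where $S$ runs over the $H$-orbits in $V^*$. The group $T\rtimes H$ is arc-transitive on each of these graphs.

\begin{deff}\label{def:fam}\textbf{(The two families)}
\begin{enumerate}
\item Let $k\ge2$ divide $q-1$, with $(q-1)/k$ even if $q$ is odd. The \emph{cyclotomic factorisation} is $\Cyc(q,k)=\E(\brac{\om^k})$.
\item Let $p\equiv3\pmod4$ and let $R$ be even. Let $s$ be the largest odd divisor of $R$, and $h$ an odd divisor of $p^s-1$. The \emph{twisted cyclotomic factorisation} $\TCyc(q,2h)$ has the $2h$ factors $\Cay(\F_q,S_{\varepsilon,j})$, for $\varepsilon\in\{0,1\}$ and $j\in\Z_h$, where
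\[
S_{\varepsilon,j}=\{\om^i : i\equiv 2\varepsilon\text{ or }2\varepsilon+1\ (\mathrm{mod}\ 4),\ \ i\equiv j\ (\mathrm{mod}\ h)\}.
\]
\end{enumerate}
\end{deff}

A different choice of $\om$ changes these partitions at most by multiplication by $\om$.

\begin{examp}
The factors of $\Cyc(q,2)$ are Paley graphs, and those of $\TCyc(q,2)$ are Peisert's $\mathcal P^*$-graphs. Lim \cite{Lim} constructed $\TCyc(q,2h)$ for $h\mid p-1$. The smallest member outside that range is $\TCyc(3^6,26)$.
\end{examp}

\begin{quest}
What is the complete list of edge-transitive homogeneous factorisations? Is the group $G$ needed to obtain it?
\end{quest}

\subsection{Brief literature review}

Homogeneous factorisations are due to Li and Praeger \cite{LP}. The arc-transitive examples of index $2$ are the self-complementary arc-transitive graphs, which Peisert \cite{Pei} classified. For arbitrary index, Lim \cite{Lim}, and then Li, Lim and Praeger \cite{LLP}, determined the examples with $G\not\le A\Gamma L(1,q)$; see also the related work of Sibley \cite{Sib}. For $G\le A\Gamma L(1,q)$, Lim gave a system of divisibility conditions and asked for an explicit classification \cite[Problem 7.1.12]{Lim}. He also asked whether inequivalent factorisations can have isomorphic factors \cite[Remark 5.2.10]{Lim}.

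Grech and Kisielewicz \cite{GK} treated the case in which $G$ induces the full symmetric group on the factors. Three of the four pairs in Theorem B below are distinguished there. Muzychuk \cite{Muz} described the orbits of the two-orbit subgroups of $\Gamma L(1,q)$, and Buturlakin and Vasil'ev \cite{BV} extended this to the minimal nontrivial one-dimensional affine schemes. Section~\ref{s:one} shares their approach of working with the orbits rather than the groups. The symmetries of a single cyclotomic factor are studied in \cite{LimP} and, in terms of cyclic codes, in \cite{FHLX}.

\subsection{Summary of main results}

Sections~\ref{s:one} and~\ref{s:non} complete the classification.

\begin{thmA}
Up to isomorphism, the edge-transitive homogeneous factorisations of complete graphs are exactly the following:
\begin{enumerate}
\item the factorisations $\Cyc(q,k)$;
\item the factorisations $\TCyc(q,2h)$ with $q\ne9$;
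\item the factorisation of $K_{28}$ into the three orbital graphs of $PSL(2,8)$, and the thirteen factorisations $\E(H)$ of Table~\ref{tab}.
\end{enumerate}
No two members of this list are isomorphic.
\end{thmA}

We call the fourteen factorisations in part 3 \emph{sporadic}. In Table~\ref{tab}, the groups $Q_8$, $SL(2,3)$, $2.S_4$ and $SL(2,5)$ lie in $SL(2,p)$, and the cyclic direct factors consist of scalars. Each $H$ is determined up to conjugacy in $GL(R,p)$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
$n=q$ & $H$ & $k$\\ \hline
$5^2$ & $Q_8$ & $3$\\
$3^4$ & $D_8\circ Q_8$ & $5$\\
$11^2$ & $Q_8,\ SL(2,3),\ Q_8\times\Z_5$ & $15,\ 5,\ 3$\\
$19^2$ & $SL(2,5)$ & $3$\\
$23^2$ & $Q_8,\ SL(2,3),\ 2.S_4,\ Q_8\times\Z_{11},\ SL(2,3)\times\Z_{11}$ & $66,\ 22,\ 11,\ 6,\ 2$\\
$29^2$ & $SL(2,5)$ & $7$\\
$59^2$ & $SL(2,5)$ & $29$
\end{tabular}
\caption{The affine sporadic factorisations.}\label{tab}
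\end{table}

\begin{thmB}
Two distinct members of the list in Theorem A have isomorphic factors if and only if they are the cyclotomic and the sporadic factorisation with $(n,k)=(25,3)$, $(81,5)$, $(121,3)$ or $(121,15)$.
\end{thmB}

For index $2$, any isomorphism between the factors interchanges them, so $G$ exists automatically. For larger index, isomorphisms between pairs of factors need not respect the other factors. Section~\ref{s:noG} shows that $G$ is nevertheless redundant.

\begin{thmC}
There is an absolute constant $n_0$ with the following property. Let $n>n_0$, and let $\E$ be a factorisation of $K_n$ into isomorphic factors. Suppose that some $M\le\Sym(V)$ fixes each factor and is transitive on its arcs. Then $\E$ is cyclotomic or twisted cyclotomic, and in particular it is homogeneous.
\end{thmC}

Here ``arcs'' cannot be replaced by ``vertices and edges'' (Section~\ref{s:final}). We do not compute $n_0$, and we do not decide whether homogeneity is automatic for $n\le n_0$. All three theorems rely on the classification of finite simple groups through the results we quote.

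\section{Preliminaries}

We begin with Lim's reduction. Where his tables give several nested groups with the same orbits, we list only one.

\begin{thm}[{\cite[Section 4.3, Theorem C and Section 5.2]{Lim}; see also \cite{LLP}}]\label{t:lim}
An edge-transitive homogeneous factorisation is cyclotomic, or sporadic, or isomorphic to $\E(H)$, where one of the following holds.
\begin{enumerate}
\item $H$ is normal in a subgroup of $\Gamma L(1,q)$ that is transitive on $\F_q^*$.
\item $(q,H,k)$ is $(49,Q_8,6)$, $(49,Q_8\times\Z_3,2)$ or $(81,SL(2,5),2)$.
\end{enumerate}
The cyclotomic and sporadic factorisations are edge-transitive and homogeneous.
\end{thm}

Two subsets of $V$ are \emph{$X$-equivalent} if an element of the group $X$ maps one to the other. A linear group is \emph{half-transitive} if its orbits in $V^*$ have equal length. The product action argument in the next proof is that of Lim and Praeger \cite{LimP}.

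\begin{lem}\label{l:lin}
Let $V=\F_p^R$. Let $H,H'\le GL(V)$ be irreducible half-transitive groups containing $-1$, with orbits $S,S'\subsetneq V^*$ respectively. If $\Cay(V,S)\cong\Cay(V,S')$, then $S$ and $S'$ are $GL(V)$-equivalent.
\end{lem}

\begin{proof}
The automorphism group $X$ of $\Cay(V,S)$ is primitive, and $T$ is a minimal normal subgroup of $T\rtimes H\le X$. Since $T$ is abelian and regular, a theorem of Li \cite{Li} gives two possibilities. Either $X$ is affine, or $X\le\Sym(\Delta)\wr S_b$ in product action with socle $N^b$, where $N$ is nonabelian simple and $2$-transitive on $\Delta$.

Suppose that $X$ is affine, with socle $T'$. The $p$-group $T$ centralises a nontrivial element of $T'$, and $T$ is self-centralising. Hence $T\cap T'\ne1$, and $T=T'$ by minimality. The same holds for $S'$. So an isomorphism between the graphs normalises $T$, and it is linear if we choose it to fix $0$.

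In the second case $|\Delta|\ge5$, and $b\ge2$ since $X$ is not $2$-transitive. The vertices that differ from $0$ in one coordinate form a union of $H$-orbits, so $|S|\le b(|\Delta|-1)$. If the elements of $S$ differ from $0$ in $j$ coordinates, then $|S|\ge(b/j)(|\Delta|-1)^j$. Hence $j=1$, and the graph is the Hamming graph on $\Delta^b$.

As $|T|$ exceeds the $p$-part of $b!$, the action of $T$ on the coordinates has a nontrivial kernel. By minimality the kernel is $T$. So the $b$ maximal cliques through $0$ are blocks for $T$, and hence are subspaces $U_i$. Thus $V=U_1\oplus\dots\oplus U_b$ and $S=\bigcup U_i^*$. The set $S'$ has the same form, with the same $b$ and $|\Delta|$.
\end{proof}

Let $R\ge2$. Call a subgroup $Q\le\F_q^*$ \emph{rigid} if $|Q|$ is a primitive prime divisor of $p^R-1$, or if $R=2$ and $|Q|=8$ divides $p+1$. The following is a standard Sylow argument; compare \cite{Bab}.

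\begin{lem}\label{l:rigid}
If $S,S'\subseteq\F_q$ are $GL(R,p)$-equivalent and are both invariant under a rigid subgroup $Q$, then they are $\Gamma L(1,q)$-equivalent.
\end{lem}

\begin{proof}
Let $Q$ be an $\ell$-group and let $S^g=S'$. After multiplying $g$ by an element of the stabiliser of $S'$, we may assume that $Q$ and $Q^g$ lie in one $\ell$-group. A Sylow $\ell$-subgroup of $GL(R,p)$ is cyclic, or is semidihedral when $|Q|=8$. In either case it has only one cyclic subgroup of order $|Q|$. So $g$ normalises $Q$, and hence also its $\F_p$-span $\F_q$.
\end{proof}

\section{The one-dimensional affine case}\label{s:one}

We check that the twisted family gives examples, and then show that nothing else occurs.

\begin{lem}\label{l:tw}
$\TCyc(q,2h)$ is an edge-transitive homogeneous factorisation.
\end{lem}

\begin{proof}
Since $8h\mid q-1$, we have $-1\in\brac{\om^{4h}}$. Choose $e\equiv1\pmod4$ with $h\mid e$, and define $\tau:x\mapsto\om^ex^{p^s}$. On exponents, $\tau$ acts as $i\mapsto1-i$ modulo $4$ and trivially modulo $h$. So the sets $S_{\varepsilon,j}$ are the orbits of $H=\brac{\om^{4h},\tau}$. Multiplication by $\om^2$ permutes them in a single cycle, and we may take $G=T\rtimes\brac{H,\om^2}$.
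\end{proof}

\begin{thm}\label{t:one}
Let $H\le\Gamma L(1,q)$, and suppose that the $H$-orbits in $\F_q^*$ are pairwise $\Gamma L(1,q)$-equivalent. Then either they are the cosets of a subgroup or, up to multiplication by $\om$, they are the sets $S_{\varepsilon,j}$ of Definition~\ref{def:fam} for some $h$.
\end{thm}

\begin{proof}
Let $C=H\cap\F_q^*$, and identify $\F_q^*/C$ with $\Z_d$ by means of exponents. The cyclic group $H/C$ has a generator acting on $\Z_d$ as $\tau:i\mapsto ai+e$, where $a=p^t$ and $t\mid R$. The $H$-orbits correspond to the cycles of $\tau$. Any two cycles are related by a map $i\mapsto p^ui+v$.

Let $\ell^j>1$ be the exact power of a prime $\ell$ in $d$. The cycles of $\tau$ on $\Z_{\ell^j}$ are related in the same way, so they have equal length. In particular, if $\tau$ has a fixed point on $\Z_{\ell^j}$, then it acts trivially there.

If $a\not\equiv1\pmod\ell$, then $\tau$ has a fixed point on $\Z_{\ell^j}$ but acts nontrivially, a contradiction. Hence $a\equiv1\pmod\ell$, and $\tau$ has $\ell$-power order on $\Z_{\ell^j}$. These orders are coprime for different $\ell$. So each cycle on $\Z_d$ is the Cartesian product of its reductions to the groups $\Z_{\ell^j}$. To find these reductions we use
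\[
\tau^u(i)-i=\bigl((a-1)i+e\bigr)(1+a+\dots+a^{u-1}).
\]

\emph{Case 1: $\ell$ is odd or $a\equiv1\pmod4$.} The last factor has the same $\ell$-adic valuation as $u$. So the cycle through $i$ lies in the coset $i+\brac{(a-1)i+e}$ and has the same size as this coset. As the cycles have equal length, they are the cosets of one subgroup.

\emph{Case 2: $\ell=2$ and $a\equiv3\pmod4$.} Here $p\equiv3\pmod4$ and $t$ is odd. If $e$ is even, then $\tau$ has a fixed point and so is trivial. Let $e$ be odd. The computation of Case 1 applies to $\tau^2$, and shows that its cycle through $i$ is a coset of
\[
\brac{(a+1)((a-1)i+e)}=\brac{a+1}.
\]
Put $2^b=\gcd(a+1,2^j)$. Then the cycles of $\tau$ are the preimages of the pairs $\{i,e-i\}$ in $\Z_{2^b}$.

Since $t$ is odd, $p\equiv-1\pmod{2^b}$. So the maps relating the cycles preserve the difference $\pm(e-2i)$ of a pair. This difference takes every odd value, and therefore $b\le2$. If $b=1$ there is a single cycle. If $b=2$ the pairs are $\{0,1\},\{2,3\}$ or $\{1,2\},\{3,0\}$.

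Thus the $H$-orbits are the cosets of a subgroup unless Case 2 occurs with $e$ odd and $b=2$. In that event $4\mid q-1$, so $R$ is even. By Case 1, the odd part of a cycle is a residue class modulo some odd $h$. As $\tau$ fixes every such class, $h\mid p^t-1$. Finally $t$ is an odd divisor of $R$, so $h\mid p^s-1$.
\end{proof}

\section{Non-isomorphism and summing up}\label{s:non}

In this section we compare the three kinds of example and prove Theorems A and B.

\begin{lem}\label{l:ct}
The factors of $\TCyc(q,2h)$ and $\Cyc(q,2h)$ are isomorphic only when $q=9$. Moreover $\TCyc(9,2)\cong\Cyc(9,2)$.
\end{lem}

\begin{proof}
For $R=2$ this is \cite[Theorem D]{Lim}. Let $R\ge4$. By Zsigmondy's theorem $p^R-1$ has a primitive prime divisor, and it does not divide $4h$. So $\brac{\om^{4h}}$ contains a rigid subgroup, which is irreducible. If the factors were isomorphic, Lemmas~\ref{l:lin} and~\ref{l:rigid} would make $S_{0,0}$ a coset of a subgroup of $\F_q^*$. However, its exponents modulo $4$ form the set $\{0,1\}$.
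\end{proof}

\begin{lem}\label{l:sp}
A sporadic factor is isomorphic to a cyclotomic or twisted cyclotomic factor only in the four cases of Theorem B. In those cases the sporadic and cyclotomic factorisations have isomorphic factors, but are not isomorphic.
\end{lem}

\begin{proof}
In the four cases the factors are isomorphic by \cite[Theorem C and Section 6.4]{Lim}. Also $k$ is odd, so there is no twisted factorisation. By McConnel's theorem \cite{McC}, a permutation fixing every factor of $\Cyc(q,k)$ lies in $A\Gamma L(1,q)$. In each of the four cases $p$ has order $R$ modulo $k$, so those permutations that also fix $0$ form the cyclic group $\brac{\om^k}$. The corresponding group for the sporadic factorisation contains $Q_8$.

Since $28$ is not a prime power, the remaining cases have $R=2$. Let $S$ be an orbit of the group $H$ in Table~\ref{tab}, and let $A$ be its stabiliser in $GL(2,p)$. Suppose that $\Cay(V,S)$ is isomorphic to a cyclotomic or twisted factor. That factor is then connected, so Lemma~\ref{l:lin} applies. Hence $S$ is one orbit, or a union of two orbits respectively, of a cyclic subgroup of $A$.

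Suppose that $H$ contains $SL(2,3)$ or $SL(2,5)$. As $A$ is irreducible and does not contain $SL(2,p)$, Dickson's theorem shows that its image in $PGL(2,p)$ is $A_4$, $S_4$ or $A_5$. These groups have no element of order greater than $5$, so $S$ meets at most ten $1$-spaces. But every $H$-orbit on $1$-spaces has length at least $12$ \cite[Section 5.2]{Lim}.

This leaves $p=23$ and $k=6$ or $66$, where there is no twisted factorisation. Here $S$ meets four $1$-spaces, forming an orbit of the Klein four-group $Q_8/\{\pm1\}$. Their stabiliser in $PGL(2,23)$ lies in the normaliser $S_4$ of this group, which is regular on the $24$ points of the projective line. So the stabiliser is the four-group itself, and no cyclic subgroup is transitive on $S$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
The listed factorisations are examples by Theorem~\ref{t:lim} and Lemma~\ref{l:tw}. Conversely, case 1 of Theorem~\ref{t:lim} is settled by Theorem~\ref{t:one}.

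In case 2, the two examples of index $2$ have $\mathcal P^*$-graphs as factors \cite[Lemmas 6.6 and 6.7]{Pei}, so they are isomorphic to $\TCyc(q,2)$. For $(q,h)=(49,3)$, take $e=9$ in Lemma~\ref{l:tw}. Then $\tau^2=-1$ and $\tau$ inverts $\om^{12}$, so $H\cong Q_8$. All subgroups $Q_8$ of $GL(2,7)$ are conjugate, so the third example is $\TCyc(49,6)$.

Factorisations with isomorphic factors have the same $n$ and $k$. For given $(n,k)$, each of the three parts of Theorem A contains at most one factorisation. Lemmas~\ref{l:ct} and~\ref{l:sp} now complete the proof.
\end{proof}

\section{Removing the hypothesis of homogeneity}\label{s:noG}

Throughout this section, $\E$ and $M$ satisfy the hypotheses of Theorem C. Every pair of vertices is interchanged by an element of $M$. So $M$ is transitive, the factors are its orbital graphs, and its nontrivial subdegrees are equal.

If $M$ is imprimitive, then it is regular or a Frobenius group \cite[Theorem 10.4]{Wie}. If $M$ is primitive and $n$ is large, then one of the following holds, by \cite{BGLPS} and \cite[Corollaries 2 and 3]{LPS}.
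\begin{enumerate}
\item[(I)] $n=q(q-1)/2$ with $q=2^f$, and $M$ is $L=SL(2,q)$, or $P\Gamma L(2,q)$ with $f$ prime. Here $L$ has point stabiliser $D_{2(q+1)}$ and nontrivial subdegrees $q+1$.
\item[(II)] $n=q$ and $M=T\rtimes H$, with $H$ irreducible. Further, $H\le\Gamma L(1,q)$, or $H$ is semiregular on $V^*$, or $H$ is the group of monomial matrices of determinant $\pm1$ in $GL(2,\sqrt q)$.
\end{enumerate}

\subsection{Imprimitive case}

\begin{lem}\label{l:imp}
If $M$ is imprimitive, then $\E$ is cyclotomic.
\end{lem}

\begin{proof}
Write $M=N\rtimes H$, with $N$ regular and $H$ semiregular on $N\setminus\{1\}$. Each $x\in N$ is $H$-conjugate to $x^{-1}$. If $|H|$ is odd, this forces $x=x^{-1}$. If $|H|$ is even, then $N$ has a fixed-point-free automorphism of order $2$. In both cases $N$ is abelian.

The components of the factors are the cosets of the subgroups $\brac{x^H}$, for $x\ne1$. These subgroups therefore have equal order, and so each is a minimal $H$-invariant subgroup. Hence $N$ is a semisimple $\F_pH$-module for some $p$, and it is reducible.

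Take distinct irreducible submodules $W,W'$ and nonzero vectors $w\in W$, $w'\in W'$. The submodule generated by $w+w'$ is irreducible, so it is the graph of an isomorphism $W\to W'$ sending $w$ to $w'$. Thus all irreducible submodules are isomorphic, and the field $F=\End_H(W)$ is transitive on $W^*$. So $N$ is an $F$-space on which $H$ acts by scalars. Identifying $N$ with an extension field of $F$ gives the result.
\end{proof}

\subsection{Almost simple case}

The orbital graphs in (I) belong to the schemes studied by Hollmann and Xiang \cite{HX}. We separate them by their spectra.

\begin{prop}\label{p:as}
Case {\rm(I)} does not occur for large $q$.
\end{prop}

\begin{proof}
Let $\Tr$ be the absolute trace of $\F_q$, let $Z$ be its kernel, and fix $\delta\notin Z$. Take as vertices the pairs $\{X,X+1\}$, where $X$ is a $2\times2$ matrix of trace $1$ and determinant $\delta$. The group $L$ acts by conjugation. For nonzero $u\in\F_q/\F_2$, the condition $\det(X+Y)\in u$ defines an $L$-invariant relation $R_u$.

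For $y\in\F_q\setminus\F_2$ put $g_y=\mathrm{diag}(y,y^{-1})$ and $z(y)=(y+y^{-1})^{-2}$. The map $z$ is two-to-one onto $Z\setminus\{0\}$. If $X$ has diagonal entries $a,a+1$, then
\[
\det(X+X^{g_y})=(a^2+a+\delta)/z(y).
\]
Each $a$ occurs for $q-1$ matrices $X$. So the number of vertices $v$ with $(v,v^{g_y})\in R_u$ is $2(q-1)$ if $\Tr(uz(y))=1$, and is $0$ otherwise. In particular the $q/2-1$ relations $R_u$ are nonempty, so they are the nontrivial orbitals of $L$.

A factor is therefore $\Gamma_U=\bigcup_{u\in U}R_u$. Here $|U|=1$ if $M=L$, and otherwise $U$ is a Galois orbit of length $f$. Define
\[
w_U(y)=|\{u\in U:\Tr(uz(y))=1\}|,\qquad F_U=|U|+2\sum_{y\ne1}w_U(y)\,y\ \in\Z[\F_q^*].
\]

The permutation character of $L$ is $1+\sum\rho_\chi$, summed over the pairs $\{\chi,\chi^{-1}\}$ of nontrivial characters of $\F_q^*$. The irreducible character $\rho_\chi$ has degree $q+1$ and takes the value $\chi(y)+\chi(y^{-1})$ at $g_y$. The adjacency matrix $B$ of $\Gamma_U$ acts on this constituent as a scalar $\theta(\chi)$. Taking the traces of $Bg_y$ and of $B$ gives
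\[
\sum_{\chi\ne1}\theta(\chi)\chi(y)=
\begin{cases}2(q-1)w_U(y)-(q+1)|U|&\text{if }y\ne1,\\ -2|U|&\text{if }y=1.\end{cases}
\]
By Fourier inversion $\theta(\chi)=\chi(F_U)$, while the trivial character sends $F_U$ to the valency $(q+1)|U|$. As the factors are isomorphic, the multiset of character values of $F_U$ is independent of $U$.

\emph{Case 1: $q-1$ has a prime divisor $t<q-1$.} The coefficient of $1$ in $F_U^t$ is independent of $U$. Modulo $t$ it equals
\[
|U|+2\sum_{y^t=1,\ y\ne1}w_U(y)=|U|\,(1+4\lambda(u))\qquad(u\in U),
\]
where $\lambda(u)$ counts the pairs $\{y,y^{-1}\}$ of elements of order $t$ with $\Tr(uz(y))=1$. Now $t\nmid4|U|$ and $0\le\lambda(u)<t$, so $\lambda(u)$ is a constant $\lambda$. Summing over $u$ gives
\[
(q/2-1)\lambda=(q/4)(t-1)/2.
\]
Hence $q/2-1$ divides $(t-1)/2$, which is impossible.

\emph{Case 2: $q-1$ is prime.} Then $f$ is odd, and the values $\chi(F_U)$ with $\chi\ne1$ are algebraically conjugate. So every $F_{U'}$ is the image of $F_U$ under an automorphism of $\F_q^*$.

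Put $\psi=(-1)^{\Tr}$. Since $|U|-2w_U(y)=\sum_{u\in U}\psi(uz(y))$, the $k=(q-2)/(2|U|)$ elements $F_{U'}$ are distinct. On the other hand $F_U$ has at most $k$ images, because it is fixed by inversion, and also by squaring if $|U|=f$. So every image of $F_U$ is some $F_{U'}$.

In particular, for some $U'$ we have $w_U(y^3)=w_{U'}(y)$ for all $y\ne1$. As $z(y^3)=z^3/(z^2+1)$ for $z=z(y)$, this says that
\[
\sum_{u\in U}\psi\Bigl(\frac{uz^3}{z^2+1}\Bigr)=\sum_{u'\in U'}\psi(u'z)\qquad(z\in Z).
\]
Multiply by $\psi(u_0z)$, where $u_0\in U'$, and sum over $z\in Z$. The right side gives $q/2$. Choosing representatives in $\F_q$, the contribution of $u$ to the left side is
\[
\frac12\sum_{\varepsilon\in\F_2}\ \sum_{z\ne1}\psi\Bigl((u+u_0+\varepsilon)z+\frac{u+\sqrt u}{z+1}\Bigr).
\]
Here $u+\sqrt u\ne0$. By Weil's bound for Kloosterman sums \cite[Theorem 5.45]{LN}, this has absolute value at most $2\sqrt q$. Hence $q/2\le2f\sqrt q$, which fails for large $q$.
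\end{proof}

\subsection{Counting conjugacy classes}

In case (II), Lemma~\ref{l:lin} gives linear equivalences between the orbits, but these need not respect any field structure. We show that few classes are lost by insisting that they do.

\begin{lem}\label{l:cl}
Let $K$ be a finite field. Let $f\in K[x]$ be irreducible of degree $e\ge2$, with roots whose order is a power of a prime $\ell$. If $A\le GL(ed,K)$, then the elements of $A$ with minimal polynomial $f$ lie in at most $e^{5d}$ conjugacy classes of $A$.
\end{lem}

\begin{proof}
By Sylow's theorem we may assume that $A$ is an $\ell$-group. Let $D$ be a maximal abelian normal subgroup, so that $C_A(D)=D$. Let $\Omega$ be the set of characters of $D$ occurring in $\overline K^{\,ed}$. Then $|\Omega|\le ed$, and $A/D$ acts faithfully on $\Omega$, commuting with $\sigma:\chi\mapsto\chi^{|K|}$.

Let $g\in A$ have minimal polynomial $f$. Each orbit of the abelian group $\brac{g,\sigma}$ on $\Omega$ gives a nonzero $g$-invariant subspace defined over $K$, whose dimension is a multiple of $e$. So there are at most $d$ orbits.

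The centraliser of $gD$ in $A/D$ permutes these orbits. The kernel of that action has order at most the product of the orbit lengths, which is at most $(e+1)^d$. An $\ell$-subgroup of $S_d$ has order at most $2^d$. So the centraliser has order at most $(2e+2)^d\le e^{3d}$. It follows that the cosets $gD$ lie in at most $e^{3d}$ classes of $A/D$.

Now fix $gD$, and let $t$ be its order. This is the length of some cycle of $g$ on $\Omega$. Such a cycle gives $t$ distinct eigenvalues of $g$, so $t\le e$. An element of $D_0=C_D(g)$ is determined by its values under one character from each of the above orbits. In particular $D_0$ is generated by $d$ elements.

If $g_1\in gD$ has minimal polynomial $f$, then $g_1^t$ lies in $D_0$ and its eigenvalues are $t$th powers of roots of $f$. So there are at most $e^d$ possibilities for $g_1^t$. The elements of $gD$ with a given $t$th power form at most $|H^1(\brac{gD},D)|$ classes under $D$. A finite module has Herbrand quotient $1$, so this number is the index in $D_0$ of the group of norms from $D$. That group contains all $t$th powers in $D_0$, so the index is at most $t^d\le e^d$. Multiplying the three bounds proves the lemma.
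\end{proof}

From now on, $o(\cdot)$ refers to $q=p^R\to\infty$, and $\varphi$ is Euler's function.

\begin{lem}\label{l:nu}
Let $V=\F_p^R$, and let the orbits of $H\le GL(V)$ in $V^*$ be pairwise $GL(V)$-equivalent. Suppose that the $\F_p$-span of a cyclic subgroup $\brac c\le H$ is a field $K$ of degree at least $R/120$. Then the $H$-orbits fall into at most $\nu=p^{o(\varphi(R))}$ classes under $GL_K(V)$.
\end{lem}

\begin{proof}
Let $A$ be the stabiliser in $GL(V)$ of an orbit $S$. For each orbit choose $g$ mapping it to $S$, so that $c^g\in A$. If two orbits give $A$-conjugate elements $c^g$, then they are equivalent under the centraliser $GL_K(V)$ of $c$. So it suffices to count the $A$-classes of elements $c'\in A$ that are conjugate to $c$ in $GL(V)$.

Write $c=c_1\cdots c_m$ as the product of its parts of prime power order, with $c_1$ of greatest degree over $\F_p$. Put $K_i=\F_p[c_1,\dots,c_i]$ and $e_i=[K_i:K_{i-1}]$. Once $c'_1,\dots,c'_{i-1}$ are fixed, $c'_i$ lies in their centraliser in $A$. This is a linear group of dimension $R/(e_1\cdots e_{i-1})$ over $K_{i-1}$, in which $c'_i$ has a prescribed irreducible minimal polynomial of degree $e_i$. If $e_i=1$, then $c'_i$ is determined. So Lemma~\ref{l:cl} bounds the number of classes by
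\[
\nu=\prod_i e_i^{5R/(e_1\cdots e_i)},\qquad\text{and}\qquad \log\nu\le\frac{5R(1+\log e_1)}{e_1}.
\]
If $R$ is bounded, then so is $\nu$. In general $[K:\F_p]$ is the least common multiple of the degrees of the $c_i$, so $e_1!\ge R/120$. Thus $e_1\gg\log R/\log\log R$ for large $R$. Since $\varphi(R)\gg R/\log\log R$, we obtain $\log\nu=o(\varphi(R))$ as $R\to\infty$.
\end{proof}

\subsection{Affine case}

We need one arithmetic fact. Let $\F_r$ be a proper subfield of $\F_q$, and let $C\le\F_q^*$ contain no rigid subgroup. Then the image $I$ of $\{x^{r-1}:x\in\F_q^*\}$ in $\F_q^*/C$ satisfies
\begin{equation}\label{e:I}
|I|\ge p^{\varphi(R)}/(4R).
\end{equation}
Indeed, if $R=2$ then $\gcd(|C|,p+1)\le4$, so $|I|\ge(p+1)/4$. If $R\ge3$, then $|I|$ is divisible by the full part of $q-1$ composed of primitive prime divisors. That part is at least $\Phi_R(p)/R$, and $\Phi_R(p)>p^{\varphi(R)}/4$, where $\Phi_R$ is the cyclotomic polynomial \cite{GLNP}.

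\begin{proof}[Proof of Theorem C]
Let $n$ be large. Adjoining $-1$ to an affine group $M$ does not change its orbitals here, since they are self-paired. So by Lemma~\ref{l:imp} and Proposition~\ref{p:as}, we may assume that (II) holds with $-1\in H$. By Lemma~\ref{l:lin}, the $H$-orbits are pairwise $GL(V)$-equivalent.

If $H\le\Gamma L(1,q)$ and $H\cap\F_q^*$ contains a rigid subgroup, then Lemma~\ref{l:rigid} and Theorem~\ref{t:one} finish the proof. If $H$ is abelian, then it is conjugate into $\F_q^*$ and $\E$ is cyclotomic. We assume that neither holds and derive a contradiction.

\medskip\noindent\emph{Step 1: $H$ is semiregular on $V^*$.}
The monomial group in (II) has the orbits $\{(x,y)\ne0:xy=0\}$ and $\{(x,y):xy=\pm1\}$. In the first graph an edge lies in $\sqrt q-2$ triangles. In the second, the edge from $0$ to $(1,1)$ lies in at most $8$, since the conditions $xy=\pm1$ and $(1-x)(1-y)=\pm1$ have at most $8$ common solutions. So this group does not occur.

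Suppose that $H\le\Gamma L(1,q)$ is not semiregular, and put $C=H\cap\F_q^*$. The stabilisers $H_x$ have the same order and embed in the cyclic group $H/C$. So $CH_x$ is independent of $x$, and it fixes every coset of $C$. It contains a map $x\mapsto\beta x^r$ with $\F_r$ a proper subfield. Hence $C$ contains all $(r-1)$th powers, contrary to \eqref{e:I}.

\medskip\noindent\emph{Step 2: the structure of $H$.}
Now $H$ is a Frobenius complement. Its Sylow subgroups are cyclic or generalised quaternion, and if it is insoluble then it has a normal subgroup $SL(2,5)$ \cite[Section 18]{Pas}. We define normal subgroups $C\le Y$ of $H$, with $C$ cyclic and $C_Y(C)=C$.
\begin{enumerate}
\item[(a)] Suppose that $H$ is soluble and $O_2(H)\not\cong Q_8$. Put $Y=H$. Let $C$ be the Fitting subgroup $F(H)$ if this is cyclic, and its unique cyclic subgroup of index $2$ otherwise. The soluble group $C_H(C)$ has central Fitting subgroup $C$, so it equals $C$.
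\item[(b)] Otherwise $H$ has a normal subgroup $N\cong Q_8$ or $SL(2,5)$. Put $Y=C_H(N)$ and $C=F(Y)$. The Sylow $2$-subgroups of $Y$ have order $2$, so all its Sylow subgroups are cyclic and $C$ is as required. Also $|H:Y|\le|\mathrm{Aut}(N)|\le120$.
\end{enumerate}
At most $R$ characters of $C$ occur in $V\otimes\overline\F_p$. They are all faithful, so $Y/C$ permutes them semiregularly. Hence $|Y:C|\le R$ and $|H:C|\le120R$.

\medskip\noindent\emph{Step 3: $H$ is a primitive linear group.}
Suppose not. Then some orbit lies in the union of the summands of a nontrivial direct decomposition of $V$. By linear equivalence, so does every orbit $S$. Since $S$ spans $V$, any two such decompositions have a common refinement. So there is a unique finest one, and $H$ permutes its summands transitively. Thus every vector lies in a subspace $U\neq V$ such that $V$ is induced from $U$. The stabiliser $J$ of $U$ has index at most $R$ and is irreducible on $U$.

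We count the vectors in such subspaces. The group $J$ contains a subgroup of index at most $R$ in $C$, and the quotient of $H$ by this subgroup has order at most $120R^2$. A group of order $m$ has at most $m^{\log_2m}$ subgroups, so there are $q^{o(1)}$ choices for $J$. For each $J$ there are at most $R$ isomorphism types of $U$.

Put $r=|\End_H(V)|$ and $r_0=|\End_J(U)|$. Then $q=r^c$, where $c\ge2$ is the degree of the absolutely irreducible constituents of $V$. The absolutely irreducible constituents of $U$ have degree at most $c$, so $|U|\le r_0^c$. By Frobenius reciprocity, $|\mathrm{Hom}_J(U,V)|=r$. So the copies of $U$ in $V$ contain at most
\[
\frac{r-1}{r_0-1}\,|U|\le2q^{1/c}|U|^{1-1/c}\le2q^{3/4}
\]
vectors. Altogether $q\le q^{3/4+o(1)}$, a contradiction.

\medskip\noindent\emph{Step 4: the field spanned by $C$.}
By Step 3 and Clifford's theorem, the $\F_p$-span of $C$ is a field $K$. The group $Y/C$ embeds in the Galois group of $K$. Let $yC$ generate $Y/C$ and have order $m$. Then $y^m\in K$ is fixed by $y$, so it is a norm from $K$. Hence some $K$-multiple of $y$ has order $m$, and by Galois descent it fixes a vector $w\ne0$. The space $Kw$ is $Y$-invariant, so $\dim_KV\le|H:Y|\le120$. Thus Lemma~\ref{l:nu} applies.

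\medskip\noindent\emph{Step 5: case {\rm(a)}.}
Here $V=K=\F_q$, $H\le\Gamma L(1,q)$ and $C=H\cap\F_q^*$. As $H$ is nonabelian, it contains a map $x\mapsto\beta x^r$ with $\F_r$ a proper subfield. For an orbit $S$, the set of ratios $SS^{-1}$ is a union of at most $R^2$ cosets of $C$, and depends only on the $GL_K(V)$-class of $S$. It contains $\beta x^{r-1}$ for every $x\in S$. Therefore $|I|\le\nu R^2=p^{o(\varphi(R))}$, contrary to \eqref{e:I}.

\medskip\noindent\emph{Step 6: case {\rm(b)}.}
A subgroup $Q_8=\brac{i,j}$ of $N$ acts $K$-linearly, with its involution acting as $-1$. So it has an irreducible submodule $W\cong K^2$. It induces a Klein four-group on the projective line of $W$, and at most six points have a nontrivial stabiliser.

Over $\overline K$ we may take the orbits of this four-group to be $\{\pm z,\pm z^{-1}\}$. Their cross-ratio $\bigl((z^2-1)/(z^2+1)\bigr)^2$ has degree $4$ in $z$. Hence, as $x$ varies in $W^*$, the quadruples $(Kx,Kx^i,Kx^j,Kx^{ij})$ of distinct points have at least $(|K|-5)/4$ different cross-ratios.

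An $H$-orbit meets at most $120R$ of the $1$-spaces over $K$. The quadruples of these that span a $2$-space give at most $(120R)^4$ cross-ratios, and this set of values depends only on the $GL_K(V)$-class of the orbit. Therefore
\[
(|K|-5)/4\le\nu\,(120R)^4=q^{o(1)}.
\]
This contradicts $|K|\ge q^{1/120}$, and completes the proof.
\end{proof}

\section{Final remarks}\label{s:final}

Theorem C needs arc-transitivity. Let $P$ be the nonabelian group of order $p^3$ and odd prime exponent $p$. The graphs $\Cay(P,\{x,x^{-1}\})$, for $x\ne1$, form a factorisation of $K_{p^3}$. Each is a union of $p^2$ cycles of length $p$, and $P$ is transitive on its vertices and edges. If this factorisation were homogeneous, then by Theorem A it would be $\Cyc(p^3,(p^3-1)/2)$, in which no union of two factors is connected. But two noncommuting elements generate $P$.

Our estimates leave the following open.

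\begin{prob}
Under the hypotheses of Theorem C, is $\E$ homogeneous for every $n$? Equivalently, are the fourteen sporadic factorisations the only exceptions to its conclusion when the bound on $n$ is removed?
\end{prob}

\end{document}
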